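# A short proof of optimal boundary regularity for the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Xiong proved that bounded nonnegative solutions of $\partial_tu^p=\Delta u$ with zero Dirichlet data are, before extinction, smooth in time and $C^{2+p}$ in space up to the boundary, and $C^\infty$ when $p$ is an integer. The known proofs rest on a Schauder theory for singular parabolic operators. We give a short proof, for all $p>1$, that uses only maximum principles, classical interior estimates and the regularity theory of Poisson's equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a smooth bounded domain, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Consider
$$
\partial_tu^p=\Delta u \tag{1}
$$
in $\Omega\times(0,\infty)$, with $u=0$ on $\partial\Omega$. As in [JX1], a *weak solution* of this Dirichlet problem is a function $0\le u\in L^2_{\rm loc}([0,\infty);H^1_0(\Omega))$ with $u^p\in C([0,\infty);L^1(\Omega))$ that satisfies (1) in distributions. For $p>1$, a nontrivial bounded weak solution has a finite *extinction time* $T^*$: we have $u(\cdot,t)\not\equiv0$ for $t<T^*$ and $u(\cdot,t)\equiv0$ for $t\ge T^*$.

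We write $C^{k+\alpha}=C^{k,\alpha}$ for integers $k\ge0$ and $0<\alpha<1$.

**Theorem 1 (Jin–Xiong).** *Let $1<p<\infty$, and let $u$ be a bounded weak solution with extinction time $T^*>0$.*

- *If $p$ is an integer, then $u\in C^\infty(\overline\Omega\times(0,T^*))$.*
- *If $p$ is not an integer, then $u(x,\cdot)\in C^\infty(0,T^*)$ for every $x\in\overline\Omega$, and $\partial_t^lu(\cdot,t)\in C^{2+p}(\overline\Omega)$ for all $l\ge0$ and $t\in(0,T^*)$.*

Separable solutions show that the exponent $2+p$ is optimal [JX1].

### Previous work

Theorem 1 answers a question of Berryman and Holland [BH]. DiBenedetto, Kwong and Vespri [DKV] had shown that $u$ is comparable to $d$ and that $|\partial_t^lu|\le Cd^{1-l(p+1)}$. We know of two proofs of the theorem, both by Jin and Xiong.

- The first [JX1, Theorem 1.1] assumes $p\le\frac{n+2}{n-2}$ when $n\ge3$. It develops solvability, local boundedness and Schauder estimates for operators like $d^{p-1}\partial_t-\Delta$. It then proves short-time existence for compatible data, bounds $u_t/u$ in every $L^q$ through a curvature-like evolution equation, and concludes by approximation.
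- The second [JX2] covers all $p>1$. It replaces the curvature argument by a weighted De Giorgi iteration, which gives Hölder continuity of $u/d$. It then uses the bootstrap of [JX1].

A Hölder estimate for $u/d$, followed by a weighted Schauder theory, also gives the analogous theorems for $0<p<1$ [JRX] and $-1<p<0$ [JTXZ1, JTXZ2]. Boundary $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for related nondivergence equations are proved in [LY, Y].

### What is new

Our contribution is the proof. It needs no weighted Schauder or Sobolev theory, no preliminary Hölder estimate for $u/d$, no short-time existence theorem and no approximation of the solution. It uses no result from the papers above. We prove the following estimate, from which Theorem 1 follows quickly.

**Theorem 2.** *Let $p>0$, let $I$ be a bounded open interval, and let $u\in C^\infty(\Omega\times I)$ solve (1) with*
$$
\Lambda^{-1}d\le u\le\Lambda d\quad\text{in }\Omega\times I. \tag{2}
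$$
*Let $\sigma=2+p$ if $p$ is not an integer, and let $\sigma>0$ be arbitrary otherwise. Then $u\in C^\infty(I;C^\sigma(\overline\Omega))$. For every $l\ge0$ and every compact $J\subset I$,*
$$
\sup_{t\in J}\Big(\|\partial_t^lu(\cdot,t)/d\|_{L^\infty(\Omega)}+\|\partial_t^lu(\cdot,t)\|_{C^\sigma(\overline\Omega)}\Big)\le C(n,p,\Omega,\Lambda,I,J,l,\sigma).
$$

The proof has three steps.

1. A blow-up argument improves the scaling bound $u_t=O(d^{-p})$ to $u_t=o(d^{-p})$.
2. One comparison for each $l$, applied to a time difference quotient, gives $|\partial_t^lu|\le Cd^\gamma$ for every $\gamma<1$.
3. Poisson's equation on each time slice gives the spatial regularity.

Step 2 is the main new point. With $a=pu^{p-1}$, the function $v=u_t$ solves $av_t-\Delta v=-a_tv$. By Step 1 the potential $a_t$ is $o(d^{-2})$, so a barrier of size $d^\gamma$ absorbs it. Cutting off in time produces the error $av=O(d^{-1})$, which the same barrier dominates. Thus a single comparison improves $d^{-p}$ to $d^\gamma$. The barrier does not depend on time, so the singular behaviour of $a$ causes no difficulty.

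Several ingredients are borrowed. The barrier in Step 1 is modelled on the proof of Krylov's boundary estimate [K], [GT, Theorem 9.31], a method used for degenerate operators in [LY, JTXZ1]. Blow-up with a half-space Liouville theorem is a standard strategy, used in [HJX] for fractional porous medium equations. Barriers of size $d^\gamma$ are classical [GT, §6.5]. Step 3 is also the last step in [JX1].

## 2. Classical tools

The proof of Theorem 2 uses only the following four facts.

**(A) Maximum principles** [PW, Chapter 3]. Let $L=a\partial_t-\Delta$, with $a$ continuous and positive in a cylinder over a domain. Suppose the cylinder is bounded, and $z$ is smooth inside it and continuous on its closure. If $Lz\le0$, and $z\le0$ on the parabolic boundary, then $z\le0$. No bounds on $a$ are needed, as one sees by considering $z+\varepsilon|x|^2$.

In any such cylinder, bounded or not, a nonnegative solution of $Lz=0$ that is positive at one point is positive at all later times.

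**(B) Interior regularity** [LSU, Chapters III–V]. A local weak solution of (1) with $0<m\le u\le M$ in an open set is smooth there. Its derivatives are bounded in terms of $n,p,m,M$, their order, and the distance to the boundary of the set. This is the De Giorgi–Nash theorem followed by interior Schauder estimates, applied to the uniformly parabolic equation $v_t=\operatorname{div}(p^{-1}u^{1-p}\nabla v)$ for $v=u^p$.

In particular, a sequence of solutions that is locally uniformly bounded above and away from zero has a subsequence converging in $C^\infty_{\rm loc}$ to a solution.

**(C) Poisson's equation** [GT, Chapters 6, 8 and 9]. Let $v\in C(\overline\Omega)\cap C^2(\Omega)$ vanish on $\partial\Omega$. For $0<\alpha<1$ and integers $k\ge0$,
$$
\|v\|_{C^{1+\alpha}(\overline\Omega)}\le C\|\Delta v\|_{L^\infty(\Omega)},\qquad
\|v\|_{C^{k+2+\alpha}(\overline\Omega)}\le C\|\Delta v\|_{C^{k+\alpha}(\overline\Omega)}.
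$$
In each case the left side is finite whenever the right side is.

Throughout, $\phi\in C^\infty(\overline\Omega)$ denotes the solution of $-\Delta\phi=1$ with $\phi=0$ on $\partial\Omega$. By Hopf's lemma, $\nabla\phi\ne0$ on $\partial\Omega$ and $\phi$ is comparable to $d$.

**(D) Interpolation.** For $N\ge2$ and $g\in C^N([t,t+\tau])$,
$$
|g'(t)|\le C_N\big(\tau^{-1}\sup|g|+\tau^{N-1}\sup|g^{(N)}|\big).
$$
To see this, scale to $\tau=1$. The Taylor polynomial of degree $N-1$ at $t$ is bounded on the interval by $\sup|g|+\sup|g^{(N)}|$, and its coefficients are controlled by its supremum.

### Notation and the scaling bound

From here through Section 5, $u$ is as in Theorem 2, and
$$
u_l=\partial_t^lu,\qquad a=pu^{p-1},\qquad L=a\partial_t-\Delta.
$$
Constants depend on $u$ only through $\Lambda$.

Equation (1) is invariant under the rescaling
$$
u\mapsto r^{-1}u(x_0+ry,\ t_0+r^{p+1}s).
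$$
Let $J\subset I$ be compact, $(x_0,t_0)\in\Omega\times J$ and $r=d(x_0)$. The rescaled solution lies between $1/(2\Lambda)$ and $2\Lambda$ on $B_{1/2}\times(-c,c)$, where $c=\operatorname{dist}(J,\partial I)/(\operatorname{diam}\Omega)^{p+1}$. So (B) gives the bound of [DKV]:
$$
|u_l|\le C_l\,d^{1-l(p+1)}\quad\text{in }\Omega\times J,\qquad l\ge0. \tag{3}
$$

## 3. A small improvement of the scaling bound

Write $y=(y',y_n)$ and $H=\{y_n>0\}$. If $n=1$, the variable $y'$ is absent.

**Lemma 3.** *Let $U\in C^\infty(H\times\mathbb R)$ solve (1) with $\Lambda^{-1}y_n\le U\le\Lambda y_n$. Then $U/y_n$ is constant.*

*Proof.* Let $A=\inf U/y_n$ and $B=\sup U/y_n$, and suppose $A<B$. Put
$$
U_R(y,s)=R^{-1}U(Ry,R^{p+1}s).
$$
By (B), along a sequence $R\to\infty$ these solutions converge in $C^\infty_{\rm loc}(H\times\mathbb R)$ to a solution $U_\infty$ with
$$
Ay_n\le U_\infty\le By_n.
$$
At least one of these inequalities is strict at $(e_n,-2)$. If the first is, set $W_R=U_R-Ay_n$ for $0<R\le\infty$. Otherwise set $W_R=By_n-U_R$. In both cases $\inf W_1/y_n=0$, and
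$$
W_R\ge0,\qquad L_RW_R=0,\qquad\text{where }L_R=pU_R^{p-1}\partial_s-\Delta.
$$
By the strong maximum principle, $W_\infty>0$ for $s>-2$.

On the cylinder $D=\{|y'|<1,\ 0<y_n<\delta,\ |s|<1\}$ consider
$$
\Phi=y_n\big(1+y_n-2|y'|^2-2s^2\big).
$$
If $\delta=\delta(n,p,\Lambda)\le\frac12$ is small, then for every $R$,
$$
L_R\Phi\le4p\Lambda^{|p-1|}y_n^p+4(n-1)y_n-2\le0\quad\text{in }D.
$$
We have $\Phi\le1$ on the face $\overline D\cap\{y_n=\delta\}$, and $\Phi\le0$ on the rest of the parabolic boundary. That face is a compact subset of $H\times(-2,\infty)$. Hence there is $\mu>0$ such that $W_R\ge\mu$ on it for all large $R$ in the sequence. By (A), $W_R\ge\mu\Phi$ in $D$.

Now fix $(y,s)\in H\times\mathbb R$ and let $R\to\infty$ along the sequence:
$$
W_1(y,s)=R\,W_R\Big(\frac yR,\frac s{R^{p+1}}\Big)\ge\mu R\,\Phi\Big(\frac yR,\frac s{R^{p+1}}\Big)\longrightarrow\mu y_n.
$$
This contradicts $\inf W_1/y_n=0$. ∎

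**Lemma 4.** *For every $\theta>0$ and compact $J\subset I$ there is $r=r(n,p,\Omega,\Lambda,I,J,\theta)>0$ such that*
$$
|u_t(x,t)|\le\theta\,d(x)^{-p}\quad\text{whenever }d(x)<r\text{ and }t\in J.
$$

*Proof.* Otherwise there are solutions $u^{(k)}$ satisfying (2) and points $(x_k,t_k)\in\Omega\times J$ with
$$
r_k=d(x_k)\to0,\qquad r_k^p\,|\partial_tu^{(k)}(x_k,t_k)|>\theta.
$$
Write $x_k=\xi_k+r_kO_ke_n$, where $\xi_k$ is a nearest boundary point and $O_k$ is an orthogonal matrix. Set
$$
U^{(k)}(y,s)=r_k^{-1}u^{(k)}(\xi_k+r_kO_ky,\ t_k+r_k^{p+1}s).
$$
Since $\partial\Omega$ is smooth, each compact subset of $H\times\mathbb R$ lies in the domain of $U^{(k)}$ for large $k$, and $d(\xi_k+r_kO_ky)/r_k\to y_n$ locally uniformly in $H$.

By (2) and (B), a subsequence converges in $C^\infty_{\rm loc}$ to a solution $U$ as in Lemma 3, with $|\partial_sU(e_n,0)|\ge\theta$. But Lemma 3 gives $\partial_sU\equiv0$. ∎

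## 4. All time derivatives

Write $g\prec d^\beta$ if, for every $\varepsilon>0$ and every compact $J\subset I$,
$$
|g|\le C_{\varepsilon,J}\,d^{\beta-\varepsilon}\quad\text{in }\Omega\times J.
$$
Exponents add when such bounds are multiplied.

Let $q_j=u_j/u$, so that $\partial_tq_j=q_{j+1}-q_1q_j$. Differentiating (1) $l$ times in $t$ gives, by induction,
$$
\Delta u_l=a\,u_{l+1}+f_l,\qquad f_l=u^pP_l(q_1,\dots,q_l), \tag{4}
$$
where $P_l$ is a polynomial depending only on $l$ and $p$, and $P_0=0$. Equivalently, $Lu_l=-f_l$.

Our barrier is $\phi^\gamma$ with $0<\gamma<1$. Since $\phi$ and $\nabla\phi$ have no common zero in $\overline\Omega$,
$$
L\phi^\gamma=-\Delta\phi^\gamma=\gamma\phi^{\gamma-2}\big(\phi+(1-\gamma)|\nabla\phi|^2\big)\ge c\,d^{\gamma-2},\qquad c=c(\gamma,\Omega)>0. \tag{5}
$$

**Proposition 5.** *$u_l\prec d$ for every $l\ge0$.*

*Proof.* The case $l=0$ follows from (2). Let $l\ge0$ and assume $u_j\prec d$ for $0\le j\le l$. We prove $u_{l+1}\prec d$.

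**(i) A rough bound.** Fix $\varepsilon>0$ and a compact $J\subset I$. Apply (D) to $u_l(x,\cdot)$ with $\tau=c\,d(x)^{p+1+\varepsilon}$. Here $c$ is so small that $[t,t+\tau]$ stays in a fixed compact subset of $I$ for all $(x,t)\in\Omega\times J$. The induction hypothesis for $u_l$ and the bound (3) for $u_{l+N}$ give
$$
|u_{l+1}|\le C\big(d^{-p-2\varepsilon}+d^{-p-l(p+1)+(N-1)\varepsilon}\big)\quad\text{in }\Omega\times J.
$$
Choosing $N\ge2$ with $(N-1)\varepsilon\ge l(p+1)$, we obtain
$$
u_{l+1}\prec d^{-p}. \tag{6}
$$

**(ii) The difference quotient.** Fix $\gamma\in(0,1)$ and $t_0<t_1<t_2$ in $I$, and let $Q=\Omega\times[t_0,t_1]$. For $0<h<t_2-t_1$ put
$$
D_hg(x,t)=\frac{g(x,t+h)-g(x,t)}h,\qquad w=D_hu_l.
$$
We claim that for every $\theta>0$,
$$
a|w|\le Cd^{\gamma-2},\qquad |Lw|\le\theta d^{-2}|w|+C_\theta d^{\gamma-2}\quad\text{in }Q, \tag{7}
$$
with constants independent of $h$.

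The quotient $D_hg$ is a time average of $\partial_tg$, so it inherits bounds on $\partial_tg$ uniformly in $h$. The first inequality in (7) therefore follows from (6), since $a\le Cd^{p-1}$ and $\gamma-2<-1$. For the second, apply $D_h$ to (4):
$$
Lw=-(D_ha)\,u_{l+1}(x,t+h)-D_hf_l. \tag{8}
$$

*Case $l=0$.* Here $f_0=0$. By (2) and the mean value theorem, $|D_ha|\le C_0d^{p-2}|w|$ with $C_0=C_0(p,\Lambda)>0$. Hence
$$
|Lw|\le C_0\,d^{p-2}\,|u_t(x,t+h)|\,|w|.
$$
Apply Lemma 4 with $\theta/C_0$ and $J=[t_0,t_2]$. Where $d<r$, the right side is at most $\theta d^{-2}|w|$. Where $d\ge r$, (3) bounds it by a constant independent of $h$. This proves (7).

*Case $l\ge1$.* Now $q_1,\dots,q_l\prec1$ by the induction hypothesis, and $q_{l+1}\prec d^{-p-1}$ by (6). Therefore
$$
\partial_ta=(p-1)aq_1\prec d^{p-1}.
$$
Also
$$
\partial_tf_l=u^p\Big(pq_1P_l+\sum_{j=1}^l(q_{j+1}-q_1q_j)\,\partial_jP_l\Big)\prec d^{-1},
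$$
because $q_{l+1}$ occurs at most to the first power. Together with (6), these bounds show that both terms on the right of (8) are bounded by $Cd^{\gamma-2}$. This proves (7).

**(iii) Comparison.** Let
$$
z=(t-t_0)w,\qquad M_h=\sup_Q d^{-\gamma}|z|.
$$
The induction hypothesis gives $|w|\le Cd^\gamma/h$, so $M_h$ is finite. In particular, $z$ extends continuously to $\overline Q$ and vanishes on its parabolic boundary. Since $Lz=aw+(t-t_0)Lw$, (7) gives
$$
|Lz|\le\theta d^{-2}|z|+C'_\theta d^{\gamma-2}\le(\theta M_h+C'_\theta)\,d^{\gamma-2}.
$$
Using (5) and (A), compare $\pm z$ with $c^{-1}(\theta M_h+C'_\theta)\phi^\gamma$. This yields
$$
M_h\le K(\theta M_h+C'_\theta),\qquad K=K(\gamma,\Omega).
$$
Take $\theta=1/(2K)$. Then $M_h\le2KC'_\theta$, independently of $h$. Letting $h\to0$, we get
$$
(t-t_0)\,|u_{l+1}|\le Cd^\gamma\quad\text{in }Q.
$$
Since $\gamma\in(0,1)$ and $t_0<t_1$ in $I$ were arbitrary, $u_{l+1}\prec d$. ∎

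## 5. Proof of Theorem 2

Let $\alpha=p-\lfloor p\rfloor$ if $p$ is not an integer, and $\alpha=\frac12$ otherwise. All norms below are taken on $\overline\Omega$, and all bounds are uniform for $t\in J$.

If $v$ vanishes on $\partial\Omega$, then
$$
\|v/\phi\|_{C^{k+\alpha}}\le C\|v\|_{C^{k+1+\alpha}}. \tag{9}
$$
Indeed, near a boundary point we may use $\phi$ as the last coordinate $y_n$, and then $v/y_n=\int_0^1\partial_nv(y',\lambda y_n)\,d\lambda$.

Rewrite (4) as
$$
\Delta u_l=\phi^p\Big(\frac u\phi\Big)^p\big(pq_{l+1}+P_l(q_1,\dots,q_l)\big),\qquad q_j=\frac{u_j/\phi}{u/\phi}. \tag{10}
$$
By Proposition 5, each $u_l(\cdot,t)$ extends continuously by zero to $\partial\Omega$, and $\Delta u_l\prec d^p$. Since $p>0$, $\Delta u_l$ is bounded. By (C), every $u_l$ is bounded in $C^{1+\alpha}$. In particular, $|u_l|\le Cd$.

Suppose now that every $u_l$ is bounded in $C^{k+1+\alpha}$ and that $\phi^p\in C^{k+\alpha}$. By (9), every $u_j/\phi$ is bounded in $C^{k+\alpha}$. By (2), $u/\phi$ is bounded away from zero. So the right side of (10) is bounded in $C^{k+\alpha}$, and by (C) every $u_l$ is bounded in $C^{k+2+\alpha}$.

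If $p$ is an integer, then $\phi^p$ is smooth and this step applies for all $k$. Otherwise $\phi^p\in C^p$, so it applies for $k=0,\dots,\lfloor p\rfloor$ and ends with a bound in $C^{2+p}$. This proves the stated estimate.

Finally, Taylor's formula in $t$ and the bound on $u_{l+2}$ give $\|D_hu_l-u_{l+1}\|_{C^\sigma}\le C|h|$, locally uniformly in $I$. Hence $u\in C^\infty(I;C^\sigma(\overline\Omega))$. ∎

## 6. Proof of Theorem 1

It remains to check (2) on every interval $[t_1,t_2]\subset(0,T^*)$. This bound is due to [DKV] and is quoted in [JX1, JX2]. For completeness we include a short proof, in the spirit of the Green function arguments of [BV].

Let $\kappa=1/(p-1)$. We use the Bénilan–Crandall inequality [BC]:
$$
u(\cdot,s)\le(s/t)^\kappa\,u(\cdot,t)\quad\text{a.e. in }\Omega,\qquad0<t\le s. \tag{11}
$$
It follows from the comparison principle, which says that bounded weak solutions with ordered initial data remain ordered [O]. Indeed, for $\lambda\ge1$ the solution $\lambda^\kappa u(x,\cdot/\lambda)$ starts above $u$. Take $\lambda=s/t$ and evaluate at time $s$.

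For $0<t<T^*$ set
$$
V(t)=\int_t^{T^*}u(\cdot,s)\,ds\in H_0^1(\Omega).
$$
Integrating (1) from $t$ to $T^*$ gives $-\Delta V(t)=u^p(\cdot,t)$. The right side is bounded, nonnegative and not identically zero. By the elliptic maximum principle and Hopf's lemma,
$$
V(t)\le\|u\|_\infty^p\,\phi,\qquad V(t_2)\ge c\,d\quad\text{for some }c>0.
$$
For $t\in[t_1,t_2]$, (11) now gives, almost everywhere in $\Omega$,
$$
\frac t2\,u(\cdot,t)\le2^\kappa\int_{t/2}^tu(\cdot,s)\,ds\le2^\kappa V(t/2)\le2^\kappa\|u\|_\infty^p\,\phi
$$
and
$$
T^*(T^*/t_1)^\kappa\,u(\cdot,t)\ge V(t)\ge V(t_2)\ge c\,d.
$$
This is (2). By (B), $u$ is smooth in $\Omega\times(t_1,t_2)$, so Theorem 2 applies. Since $t_1$ and $t_2$ are arbitrary,
$$
u\in C^\infty\big((0,T^*);C^\sigma(\overline\Omega)\big),
$$
with $\sigma=2+p$ if $p$ is not an integer, and for every $\sigma$ if it is. This proves Theorem 1. ∎

## 7. Two further consequences

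**Quantitative estimates.** For Sobolev-subcritical $p$ and $0<\delta<T^*$, the global Harnack principle of [DKV] states that
$$
c_0^{-1}(T^*-t)^\kappa d\le u\le c_0(T^*-t)^\kappa d\quad\text{for }\delta/2\le t<T^*.
$$
Given $t\in(\delta,T^*)$, let $\tau=T^*-t$. The function $\tau^{-\kappa}u(x,t+\tau s)$ solves (1) and satisfies (2) for $|s|<\delta/(2T^*)$, with $\Lambda=2^\kappa c_0$. Theorem 2 at $s=0$ gives
$$
\|\partial_t^lu(\cdot,t)/d\|_{L^\infty(\Omega)}+\|\partial_t^lu(\cdot,t)\|_{C^\sigma(\overline\Omega)}\le C\,(T^*-t)^{\kappa-l},
$$
where $C$ depends only on $n,p,\Omega,l,\sigma,c_0$ and $\delta/T^*$. This is the estimate of [JX1, Theorem 1.2]. The estimate of [JX1, Theorem 1.3], for critical $p$, is Theorem 2 with $I=(\delta/2,T^*-\delta/2)$ and $J=[\delta,T^*-\delta]$. In both cases the Harnack constant and $T^*$ are controlled in terms of the data by [DKV], as in [JX1].

**The porous medium equation.** Theorem 2 allows $0<p<1$. It therefore also gives the regularity asserted in [JRX, Theorem 1.1], since (2) holds locally in time after the waiting time.
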